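# Every σ-ideal may be a restriction of the null ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every proper σ-ideal containing the singletons generates, in some c.c.c. extension, a copy of the null ideal restricted to a set of reals. If the ideal is $\kappa$-complete, the extension can also satisfy Martin's axiom for σ-centered forcing notions and fewer than $\kappa$ dense sets. In particular, $\aleph_1<\mathfrak p=\mathrm{non(null)}<\mathrm{cov(null)}$ is consistent, and there may be sets of different cardinalities on all of whose finite powers the null ideal is $\aleph_1$-saturated. The proof uses a new way of iterating: we pass to a c.c.c. subalgebra of a forcing notion which may collapse cardinals.

## Annotated Content

**§0 Introduction**

[We describe the problem and earlier work, state the results and fix notation.]

**§1 Forcing before the random reals**

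[Each iterand should be generic over some of the random reals, while the others stay random over it. We force first with the names for its conditions, add all the random reals last, and keep only a subalgebra.]

**§2 The countable chain condition**

[The subalgebra is c.c.c. Given many conditions, we find a few probability measures which together give each of them substantial weight.]

**§3 Prescribing the null ideal**

[We prove the theorems of §0, compute Cichoń's diagram in one of the models, and show where the method stops.]

## §0 Introduction

Which σ-ideals can the Lebesgue null ideal induce on a set of reals? The best known case, going back to Ulam, is whether the induced ideal on a non-null set can be $\aleph_1$-saturated. Starting from a measurable cardinal, Komjáth [Ko] showed that the category analogue can happen, and Shelah [Sh:619] showed it for measure, building on [Sh:592]. Kumar and Shelah obtained both at once [KuSh1], and represented a variety of other σ-ideals as restrictions of the null ideal [KuSh2].

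The proof in [Sh:619] uses finite support iteration, and this limits its reach. For an ideal $J$, let $\mathrm{non}(J)$ be the least size of a set outside $J$, and let $\mathrm{cov}(J)$ be the least number of members of $J$ covering the underlying set. If $J$ is a restriction of the null ideal, then $\mathrm{non(null)}\le\mathrm{non}(J)$ and $\mathrm{cov}(J)\le\mathrm{cov(null)}$. But a finite support iteration of nontrivial c.c.c. forcing notions, with length of uncountable cofinality, forces
$$\mathrm{cov(null)}\le\mathrm{non(meagre)}\le\mathrm{cov(meagre)}\le\mathrm{non(null)}.$$
So it cannot represent an ideal with $\mathrm{non}(J)<\mathrm{cov}(J)$. Countable support iteration does not go beyond $2^{\aleph_0}=\aleph_2$. The lack of a better support is pointed out in [Sh:619, §1].

We remove all restrictions on the ideal.

**0.1 Theorem.** *Assume that $\kappa$ is regular and uncountable, and that $J$ is a proper $\kappa$-complete ideal on a set $\Lambda$ containing all singletons. Assume that $\lambda=\lambda^{<\kappa}\ge|\Lambda|$ and that $J$ has a base of size at most $\lambda$. Then in some c.c.c. extension there are distinct reals $r_\xi\in{}^\omega2$, for $\xi\in\Lambda$, such that:*

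*(a) for every $Y\subseteq\Lambda$, the set $\{r_\xi:\xi\in Y\}$ is null iff $Y\subseteq A$ for some $A\in J$;*

*(b) more generally, if $Z$ is a set of $n$-tuples of distinct elements of $\Lambda$, then $\{(r_{\xi_1},\dots,r_{\xi_n}):\bar\xi\in Z\}$ is null iff some $A\in J$ contains an entry of every $\bar\xi\in Z$;*

*(c) $\mathrm{MA}_{<\kappa}$ holds for σ-centered forcing notions, and for forcing notions whose completion carries a strictly positive finitely additive measure;*

*(d) $2^{\aleph_0}=\lambda$.*

The sets $Y$ and $Z$ range over the extension. For $\kappa=\aleph_1$ the hypotheses on $J$ are clearly necessary for (a). So the theorem determines exactly which ideals generate a restriction of the null ideal in some c.c.c. extension.

The simplest ideal beyond the reach of finite support is $[\lambda]^{<\kappa}$ with $\kappa<\lambda$.

**0.2 Theorem.** *Let $\kappa$ be regular and uncountable, and let $\lambda=\lambda^{<\kappa}>\kappa$. In some c.c.c. extension, $\mathrm{MA}_{<\kappa}$ holds for the classes in 0.1(c), there is a set of $\lambda$ reals whose null subsets are exactly those of size $<\kappa$, and*
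$$\mathfrak p=\mathfrak h=\mathfrak s=\mathfrak b=\mathrm{cov(meagre)}=\mathrm{non(null)}=\kappa,$$
$$\mathfrak d=\mathrm{cov(null)}=\mathrm{non(meagre)}=2^{\aleph_0}=\lambda,\qquad \mathrm{add(null)}=\aleph_1 .$$

The closest earlier work is Brendle's [Br]. Answering a question of Miller [Mi], he proved the consistency of
$$\aleph_1<\mathrm{cov(meagre)}=\mathrm{non(null)}<\mathrm{cov(null)}=\mathrm{non(meagre)},$$
also with the values of $\mathfrak b$ and $\mathfrak d$ given in 0.2. His shattered iterations start from a measure algebra and add Cohen or Hechler reals over small fragments of the extension. They rest on a theory of correct diagrams and amalgamated limits. We take from [Br] the idea of adding generics over fragments, and that of proving the chain condition by finitely additive measures. What is new in 0.2 is the forcing axiom, and with it $\mathfrak p>\aleph_1$. Our construction is different, and needs no special treatment of limit stages.

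For the original question we get the following.

**0.3 Theorem.** *Let $\mathcal K$ be a nonempty set of measurable cardinals. In some c.c.c. extension there is, for each $\kappa\in\mathcal K$, a non-null set $X_\kappa\subseteq{}^\omega2$ of size $\kappa$ such that the null ideal is $\kappa$-complete on $X_\kappa$ and $\aleph_1$-saturated on every finite power of $X_\kappa$. Moreover $\mathrm{MA}_{<\min\mathcal K}$ holds for the classes in 0.1(c).*

For one cardinal and the first power, without the forcing axiom, this is the main theorem of [Sh:619]. For two cardinals the conclusion implies $\mathrm{non(null)}<\mathrm{cov(null)}$.

We do not obtain Martin's axiom for σ-linked forcing notions. Indeed $\mathrm{add(null)}=\aleph_1$ in all our models; see 3.3.

Three further ideas come from earlier work. Forcing with names is Laver's term forcing (see [Cu]). Pawlikowski [Pa] showed that a real which is Cohen over a random real can be obtained by adding the random real last. The counting in §2 is in the spirit of Kelley's intersection numbers [Ke] and of Kamburelis [Ka].

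**0.4 Notation.**

1. Forcing notions are preorders with a largest element, and $q\le p$ means that $q$ is stronger.
2. A finite set of conditions is *centered* if it has a lower bound.
3. $\mathrm{ro}(R)$ is the Boolean completion of $R$, and $[\![\varphi]\!]$ is the Boolean value of $\varphi$.
4. $\mathrm{MA}_{<\kappa}$ refers to families of fewer than $\kappa$ dense sets.
5. The letters $\xi,\eta$ denote members of $\Lambda$. The letters $i,j$ denote stages of the iteration. We assume, by renaming, that $\Lambda$ contains no ordinals.

For standard facts on forcing, measure and cardinal invariants see [J] and [BaJu].

## §1 Forcing before the random reals

Let us first explain the difficulty. Add random reals $r_\xi$ for $\xi\in\Lambda$. For $A\in J$ we would like a Cohen real $c_A$ over $V[\langle r_\xi:\xi\in A\rangle]$, which makes $\{r_\xi:\xi\in A\}$ null. We would also like each $r_\eta$ with $\eta\notin A$ to be random over $c_A$. If $\xi\in A\setminus B$ and $\eta\in B\setminus A$, then the four reals should be added in the order
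$$r_\xi,\quad c_A,\quad r_\eta,\quad c_B,\quad r_\xi ,$$
which is a cycle.

We break the cycle by adding first a generic filter on the set of *names* for conditions, and adding all the random reals afterwards. Then $c_A$ is computed from this filter and $\langle r_\xi:\xi\in A\rangle$, so the other random reals are random over it. Forcing with names may collapse cardinals. We therefore discard the filters on names and keep only their values.

The iterands will come from the following class.

**1.1 Definition.** A forcing notion $Q$ is *log-centered*, as witnessed by $\iota:Q\to\omega$, if for all $n<\omega$ and $k\ge1$, every set of $k$ conditions on which $\iota\le n$ is the union of at most $(n+1)(1+\ln k)$ centered sets.

**1.2 Fact.**

1. Every σ-centered forcing notion is log-centered.
2. If $\mathrm{ro}(Q)$ carries a strictly positive finitely additive probability measure $\nu$, then $Q$ is log-centered.
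3. "$\iota$ witnesses that $Q$ is log-centered" is absolute between transitive models of ZFC. It passes to elementary submodels of $(Q,\le,\iota^{-1}\{n\})_{n<\omega}$.

*Proof.* (1) is clear. (3) holds because the definition speaks only of finite sets of conditions.

For (2), let $\iota(q)$ be the least $n$ with $\nu(q)\ge1/(n+1)$. Given $k$ conditions with $\iota\le n$, the sum of their measures is at least $k/(n+1)$. Hence some atom of the finite algebra they generate lies below at least $k/(n+1)$ of them, and these form a centered set. Remove this set and repeat. After $l$ rounds at most $ke^{-l/(n+1)}$ conditions remain. This is less than $1$ for $l=\lfloor(n+1)\ln k\rfloor+1$. $\square_{1.2}$

**1.3 Convention.** For $A\subseteq\Lambda$, let $\mathbb B_A$ be the measure algebra of $({}^\omega2)^A$. A point $r\in({}^\omega2)^A$ is *random over* a model $M$ if it avoids every null Baire set coded in $M$. Such points correspond to the $\mathbb B_A^M$-generic filters. We use the following standard facts.

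- The measure of a coded Baire set is absolute.
- If $M\subseteq M'$, $A\subseteq\Lambda$, and $r\in({}^\omega2)^\Lambda$ is random over $M'$, then $r{\restriction}A$ is random over $M$, and $r{\restriction}(\Lambda\setminus A)$ is random over $M'[r{\restriction}A]$.
- Measure algebras are ${}^\omega\omega$-bounding.

**1.4 Definition.** By induction on $\gamma$ we define when $\langle u_i,\mu_i,\dot Q_i,\dot\iota_i:i<\gamma\rangle$ is a *system* over $\Lambda$, together with some associated objects. Call $u\subseteq\Lambda\cup\gamma$ *closed* if $u_i\subseteq u$ for all $i\in u\cap\gamma$.

(a) $u_i$ is a closed subset of $\Lambda\cup i$. We call it the *memory* of $i$.

(b) $\mu_i$ is an infinite cardinal. $\dot Q_i$ and $\dot\iota_i$ are $P_{u_i}$-names, where $P_{u_i}$ is given by (f). It is forced that $\dot Q_i$ is a preorder on $\mu_i$ with largest element $0$, and that $\dot\iota_i$ witnesses that it is log-centered.

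(c) $T_i$ is the set of $P_{u_i}$-names for elements of $\mu_i$, names forced to be equal being identified. We let $\dot q\le\dot p$ in $T_i$ iff $\Vdash_{P_{u_i}}$ "$\dot q\le\dot p$ in $\dot Q_i$".

(d) For closed $u$, let $T(u)$ be the finite support product of the $T_i$ for $i\in u\cap\gamma$, and let
$$R_u=T(u)*\dot{\mathbb B}_{u\cap\Lambda}.$$
We write an $R_u$-generic as a pair $(H,r)$, where $H$ is $T(u)$-generic with coordinates $H_i$, and $r=\langle r_\xi:\xi\in u\cap\Lambda\rangle$ is random over $V[H]$.

If $u\subseteq v$ are closed, then by 1.3 every $R_v$-generic restricts to an $R_u$-generic. Every condition of $R_u$ lies in such a restriction. So we regard $\mathrm{ro}(R_u)$ as a complete subalgebra of $\mathrm{ro}(R_v)$.

(e) Suppose $i\in u$ and $(H,r)$ is $R_u$-generic. Let $K$ be the generic filter which it induces on $P_{u_i}$. Put
$$G_i(H,r)=\{\alpha<\mu_i:\ \dot q[K]\le\alpha\text{ in }\dot Q_i[K]\text{ for some }\dot q\in H_i\}.$$
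This defines an $R_{u_i\cup\{i\}}$-name $\dot G_i$.

(f) For closed $u$, let $P_u$ be the complete subalgebra of $\mathrm{ro}(R_u)$ generated by the elements
$$[\![\dot r_\xi(n)=0]\!]\quad(\xi\in u\cap\Lambda,\ n<\omega),\qquad [\![\alpha\in\dot G_i]\!]\quad(i\in u\cap\gamma,\ \alpha<\mu_i).$$
Let $K_u(H,r)$ be the generic filter induced on $P_u$, and let $W_u=V[K_u(H,r)]$.

When $u=\Lambda\cup\gamma$ we write $T$, $R$, $P$, $K(H,r)$ and $W$.

The objects attached to $u$ depend only on the stages in $u$, so the induction makes sense. If $u\subseteq v$, then $P_u$ is a complete subalgebra of $P_v$. Note that $T$ is a product of forcing notions from $V$. The forcing notion we shall actually use is $P$.

**1.5 Fact.** Fix a system, an $R$-generic $(H,r)$ and a closed set $u$.

1. $G_i(H,r)$ is a $\dot Q_i[K_{u_i}(H,r)]$-generic filter over $W_{u_i}$, and it belongs to $W$.
2. $W_u\subseteq V[H{\restriction}u][r{\restriction}u]$. Hence $r{\restriction}(\Lambda\setminus u)$ is random over $W_u$.
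3. Suppose $(H',r)$ is also $R$-generic, and $G_i(H',r)=G_i(H,r)$ for all $i\in u\cap\gamma$. Then $K_u(H',r)=K_u(H,r)$.

*Proof.* (1) The set $G_i$ is upward closed, and it is directed because $H_i$ is. A dense set in $W_{u_i}$ has a name $\dot D$ which is forced to be dense. By the maximum principle, $\{\dot q\in T_i:\ \Vdash\dot q\in\dot D\}$ is dense in $T_i$. This set lies in $V$, so it meets $H_i$. Thus $G_i$ meets the given dense set. It belongs to $W$ by 1.4(f).

(2) The first statement holds because $P_u\subseteq\mathrm{ro}(R_u)$. The second follows from 1.3, applied with $M'=V[H]$.

(3) Both ultrafilters respect complements and all suprema of families lying in $V$. They agree on the generators of $P_u$. By induction on the stages in which $P_u$ is generated in $V$, they agree on $P_u$. $\square_{1.5}$

## §2 The countable chain condition

Fix a system. Every $T$-generic filter will give a probability measure on $P$. If a single such measure gave weight $\ge\delta$ to more than $1/\delta$ members of an antichain, we would have a contradiction.

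The conditions of $T$ which give weight to different members of $P$ are usually incompatible. However, their values can be sorted into a few centered sets. We take one generic filter for each centered set. By mixing these filters we then recover, for each of the original conditions, a generic filter containing it.

**2.1 Definition.** Let $H$ be $T$-generic over $V$, and let $a\in P$. Let $a^H\in\mathbb B_\Lambda^{V[H]}$ be the Boolean value, in $V[H]$, of "$a\in K(H,\dot r)$". We identify $a^H$ with a Baire set coded in $V[H]$. So for $r$ random over $V[H]$,
$$a\in K(H,r)\iff r\in a^H .$$
Let $m_H(a)$ be the measure of $a^H$, and let $\dot m(a)$ be its $T$-name.

The map $a\mapsto a^H$ is a Boolean homomorphism which preserves suprema of families from $V$. Thus $m_H$ is a finitely additive probability measure on $P$, and $m_H(a_n)\to0$ whenever $\langle a_n\rangle\in V$ decreases to $0$. If $a\neq0$, some condition of $T$ forces $\dot m(a)>0$. If $a\in P_u$, then $m_H(a)$ depends only on $H{\restriction}u$.

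For $t\in T$ let $\mathrm{dom}(t)$ be its finite support. For $n<\omega$ put
$$b(t,n)=\bigvee_{i\in\mathrm{dom}(t)}[\![\dot\iota_i(t(i))>n]\!]\in P .$$

**2.2 Fact.** For all $t\in T$ and $\varepsilon>0$ there are $t'\le t$ and $n<\omega$ such that $t'\Vdash\dot m(b(t',n))<\varepsilon$.

*Proof.* We prove by induction on $\beta\le\gamma$, for all $\varepsilon$ at once, that if $\mathrm{dom}(t)\subseteq\beta$, then $t'$ can be found with $\mathrm{dom}(t')\subseteq\beta$. The only nontrivial case is $\beta=i+1$ with $i\in\mathrm{dom}(t)$.

The elements $[\![\dot\iota_i(t(i))>n]\!]$ decrease to $0$. They lie in $P_{u_i}$, so their measures depend only on the coordinates of $H$ below $i$. Hence there are $n_0$ and $s\le t{\restriction}i$, with $\mathrm{dom}(s)\subseteq i$, such that
$$s\Vdash\dot m([\![\dot\iota_i(t(i))>n_0]\!])<\varepsilon/2 .$$
By the induction hypothesis there are $n_1$ and $s'\le s$, with $\mathrm{dom}(s')\subseteq i$, such that $s'\Vdash\dot m(b(s',n_1))<\varepsilon/2$. Take $t'=s'\cup\{(i,t(i))\}$ and $n=\max(n_0,n_1)$. $\square_{2.2}$

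**2.3 Fact.** Let $i<\gamma$, and let $e_0,\dots,e_L$ be a partition of unity in $P_{u_i}$, zeros being allowed. For $\dot q_0,\dots,\dot q_L\in T_i$, let $\mathrm{mix}(\dot q_0,\dots,\dot q_L)$ be the name which each $e_l$ forces to equal $\dot q_l$. Then $\mathrm{mix}:T_i^{L+1}\to T_i$ is a projection of forcing notions.

*Proof.* The map preserves the order and the largest element. Suppose $\dot p\le\mathrm{mix}(\dot q_0,\dots,\dot q_L)$. Let $\dot q'_l$ be the name which equals $\dot p$ on $e_l$ and equals $\dot q_l$ off $e_l$. Then $\dot q'_l\le\dot q_l$ for each $l$, and $\mathrm{mix}(\dot q'_0,\dots,\dot q'_L)=\dot p$. $\square_{2.3}$

**2.4 Main Claim.** *Let $a_\alpha\in P$ be nonzero for $\alpha<\omega_1$. Then there are an uncountable $S\subseteq\omega_1$, a real $\delta>0$ and $c<\omega$ with the following property. For every $E\subseteq S$ of finite size $k\ge1$, some condition of $T$ forces*
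$$\sum_{\alpha\in E}\dot m(a_\alpha)\ \ge\ \frac{\delta k}{(1+\ln k)^c}.$$

*Proof.* **Step 1: thinning out.** For each $\alpha$, choose a positive rational $\varepsilon_\alpha$ and a condition forcing $\dot m(a_\alpha)>2\varepsilon_\alpha$. By 2.2, extend it to a condition $t_\alpha$ which, for some $n_\alpha$, forces $\dot m(b(t_\alpha,n_\alpha))<\varepsilon_\alpha$.

Choose an uncountable $S$ on which $\varepsilon_\alpha=\varepsilon$ and $n_\alpha=n$ are constant, and on which the sets $\mathrm{dom}(t_\alpha)$ form a $\Delta$-system with root $F$. Put $a'_\alpha=a_\alpha\wedge\neg b(t_\alpha,n)$. Then
$$t_\alpha\Vdash\dot m(a'_\alpha)>\varepsilon\qquad(\alpha\in S).\tag{1}$$
Let $c=|F|$ and $\delta=\varepsilon/(n+1)^c$. Fix $E\subseteq S$ of size $k$, and let $L=\lfloor(n+1)(1+\ln k)\rfloor$.

**Step 2: sorting the root.** Let $i\in F$. It is forced by $P_{u_i}$ that those $t_\alpha(i)$, $\alpha\in E$, on which $\dot\iota_i\le n$ can be covered by $L$ centered sets. By the maximum principle, choose names $\dot q_{i,l}\in T_i$, for $l<L$, for lower bounds of these sets.

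Then for each $\alpha\in E$ there is a partition of unity $\langle e^\alpha_{i,l}:l\le L\rangle$ in $P_{u_i}$ such that
$$e^\alpha_{i,l}\Vdash\dot q_{i,l}\le t_\alpha(i)\quad\text{for }l<L,\qquad e^\alpha_{i,L}=[\![\dot\iota_i(t_\alpha(i))>n]\!].\tag{2}$$

**Step 3: one extension with many generic filters.** Let $T^*$ be the finite support product with the following factors:

- one copy of $T_i$ for each $i\in\gamma\setminus F$;
- for each $i\in F$, one copy of $T_i$ labelled $(i,l)$ for each $l<L$;
- for each $i\in F$, one further copy of $T_i$ labelled $(i,*,\alpha)$ for each $\alpha\in E$.

Define $t^*\in T^*$ as follows. Off $F$ it is the union of the $t_\alpha$ for $\alpha\in E$; their domains are disjoint there. At $(i,l)$ it is $\dot q_{i,l}$. At $(i,*,\alpha)$ it is $t_\alpha(i)$.

Let $H^*$ be $T^*$-generic over $V$ with $t^*\in H^*$. In $V[H^*]$ we define two families of $T$-generic filters over $V$.

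For $s:F\to L$, let $H^s$ agree with $H^*$ off $F$, and let $H^s_i=H^*_{(i,s(i))}$ for $i\in F$. There are $L^c$ such filters.

For $\alpha\in E$, let $\pi^\alpha:T^*\to T$ be the identity off $F$. At $i\in F$, let it mix the coordinates
$$(i,0),\ \dots,\ (i,L-1),\ (i,*,\alpha)$$
along the partition $\langle e^\alpha_{i,l}:l\le L\rangle$. By 2.3, $\pi^\alpha$ is a projection. So $\pi^\alpha[H^*]$ generates a $T$-generic filter $H^\alpha$. By (2) we have $\pi^\alpha(t^*)\le t_\alpha$, so $t_\alpha\in H^\alpha$. By (1),
$$m_{H^\alpha}(a'_\alpha)>\varepsilon .\tag{3}$$

**Step 4: comparing them.** Let $r$ be random over $V[H^*]$. Then $(H^\alpha,r)$ and $(H^s,r)$ are $R$-generic over $V$ for all $\alpha$ and $s$. We claim:

$(*)$ if $a'_\alpha\in K(H^\alpha,r)$, then $K(H^\alpha,r)=K(H^s,r)$ for some $s:F\to L$.

Indeed, $a'_\alpha$ is disjoint from $e^\alpha_{i,L}$ for every $i\in F$. So for each $i\in F$ there is a unique $s(i)<L$ with $e^\alpha_{i,s(i)}\in K(H^\alpha,r)$. We show by induction on $i<\gamma$ that $G_i(H^\alpha,r)=G_i(H^s,r)$.

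By the induction hypothesis and 1.5(3), the two pairs induce the same filter $K_i$ on $P_{u_i}$.

- If $i\notin F$, then $H^\alpha_i=H^s_i$, and we are done.
- If $i\in F$, then $e^\alpha_{i,s(i)}\in K_i$. The filter $H^\alpha_i$ is generated by mixtures. Under $K_i$, each mixture has the same value as its entry from $H^*_{(i,s(i))}=H^s_i$. Every member of $H^s_i$ occurs as such an entry. So the values of $H^\alpha_i$ and of $H^s_i$ generate the same filter.

This completes the induction, and $(*)$ follows by 1.5(3).

**Step 5: counting.** Since $(*)$ holds for every $r$ random over $V[H^*]$, in $V[H^*]$ we have
$$(a'_\alpha)^{H^\alpha}\subseteq\bigcup_{s:F\to L}(a_\alpha)^{H^s}$$
up to a null set. By (3), $\sum_s m_{H^s}(a_\alpha)>\varepsilon$ for each $\alpha\in E$. Summing over $E$, we find one $s$ such that
$$\sum_{\alpha\in E}m_{H^s}(a_\alpha)>\frac{\varepsilon k}{L^c}\ge\frac{\delta k}{(1+\ln k)^c}.$$
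This inequality holds in $V[H^s]$, so some condition in $H^s$ forces it. $\square_{2.4}$

**2.5 Conclusion.** *For every system:*

1. *$P$ satisfies the c.c.c.*
2. *Every element of $P$ lies in $P_u$, where $u$ is the closure of a countable set. Here the closure of $x\subseteq\Lambda\cup\gamma$ is $x\cup\bigcup\{u_i:i\in x\cap\gamma\}$.*
3. *If $|\Lambda|$, $|\gamma|$ and all the $\mu_i$ are at most $\lambda=\lambda^{\aleph_0}$, then $|P|\le\lambda$.*

*Proof.* (1) If the $a_\alpha$ are pairwise disjoint, then the sum in 2.4 is at most $1$. But the lower bound in 2.4 tends to infinity with $k$.

(2), (3) By (1), every supremum in $P$ is the supremum of a countable subfamily. Hence $P$ is generated from the elements in 1.4(f) by complements and countable suprema. So each element depends on only countably many generators, and both statements follow. $\square_{2.5}$

**2.6 Remark.** Together, 1.5 and 2.5 form an iteration theorem. Any closed memories and any log-centered iterands are allowed, and the iterands need not be definable. The result is a c.c.c. extension in which each $G_i$ is generic over $W_{u_i}$ and, for every closed $u$, the reals $r_\xi$ with $\xi\notin u$ are random over $W_u$.

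## §3 Prescribing the null ideal

It remains to choose memories which meet $\Lambda$ in members of $J$.

**Proof of 0.1.** Since $\lambda^{<\kappa}=\lambda$, we have $\mathrm{cf}(\lambda)\ge\kappa$. Fix a base $J_0$ of $J$ of size at most $\lambda$. We construct a system of length $\lambda$ such that $\mu_i<\kappa$ and
$$u_i\cap\Lambda\in J\qquad\text{for all }i<\lambda.\tag{4}$$
As $J$ is $\kappa$-complete and contains the singletons, (4) gives at each stage:

$(**)$ if $u$ is the closure of a set of size $<\kappa$, then $u\cap\Lambda\in J$.

Divide $\lambda$ into three sets $I_0,I_1,I_2$, each of size $\lambda$.

- For $i\in I_0$, let $u_i=\emptyset$, and let $\dot Q_i$ be Cohen forcing. Denote its generic function by $c_i\in{}^\omega\omega$.
- For $i\in I_1$, let $u_i$ be a member of $J_0$, and let $\dot Q_i$ be Cohen forcing. We arrange that every member of $J_0$ is used.
- The stages in $I_2$ are used for Martin's axiom, as follows.

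A *task* is a name for a structure $(\mu,\le,\iota,\langle D_\alpha:\alpha<\mu\rangle)$, where $\mu<\kappa$ is an infinite cardinal of $V$. It must be forced that $\le$ is a preorder on $\mu$ with largest element $0$, that $\iota$ witnesses log-centeredness, and that each $D_\alpha$ is dense. A task is given by $\mu$ Boolean values.

By 2.5(3), for each $j<\lambda$ there are at most $\lambda$ tasks over $P_{\Lambda\cup j}$. By the usual bookkeeping we assign each of them to some stage $i\in I_2$ with $i\ge j$. At that stage use 2.5(2) to find $u_i\subseteq\Lambda\cup j$, the closure of a set of size $<\kappa$, such that all Boolean values of the task lie in $P_{u_i}$. Let $\dot Q_i$ and $\dot\iota_i$ be given by the task. By 1.2(3), clause 1.4(b) holds. By $(**)$, condition (4) is kept. At stages with no task, take $u_i=\emptyset$ and a trivial preorder.

We force with $P$, which is c.c.c. by 2.5. To verify the conclusions we may view the extension as the model $W$ determined by an $R$-generic $(H,r)$. The $r_\xi$ are distinct, since $r$ is random over $V$.

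*Clause (d).* We have $|P|\le\lambda=\lambda^{\aleph_0}$, so $2^{\aleph_0}\le\lambda$ in $W$. For $i\in I_0$ the forcing notion $T_i$ is Cohen forcing itself. So the $c_i$ are mutually Cohen generic over $V$, and in particular distinct.

*Clause (c).* By 1.2 it suffices to treat a log-centered $Q\in W$ and fewer than $\kappa$ dense sets. Pass to an elementary submodel of size $<\kappa$, with predicates for the dense sets. Enumerate it, with repetitions, by an infinite cardinal $\mu<\kappa$, and pull the structure back to $\mu$. The result is the value of a task over $P$: on the part of $P$ where its name fails to have the required properties, replace it by a trivial structure.

By 2.5(2) and $\mathrm{cf}(\lambda)\ge\kappa$, this is a task over $P_{\Lambda\cup j}$ for some $j<\lambda$. It was assigned to some stage $i$. Its dense sets lie in $W_{u_i}$, so by 1.5(1) the filter $G_i\in W$ meets them all. The image of $G_i$ generates the required filter on $Q$.

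*Clauses (a) and (b).* Clause (a) is the case $n=1$ of (b).

Let $A\in J$. Choose $i\in I_1$ with $A\subseteq u_i$. By 1.5(1), $W$ contains a Cohen real over $W_{u_i}$, so ${}^\omega2\cap W_{u_i}$ is null in $W$. This set contains $r_\xi$ for every $\xi\in A$. Hence the set of all $n$-tuples of reals having an entry $r_\xi$ with $\xi\in A$ is null. This proves one direction.

Conversely, suppose that a Borel null set $N$ of $W$ contains $(r_{\xi_1},\dots,r_{\xi_n})$ for every $\bar\xi\in Z$. By 2.5(2), a code for $N$ lies in $W_u$, where $u$ is the closure of a countable set. By $(**)$, the set $A=u\cap\Lambda$ belongs to $J$. If $\xi_1,\dots,\xi_n$ are distinct and lie outside $A$, then $(r_{\xi_1},\dots,r_{\xi_n})$ is random over $W_u$ by 1.5(2), so it is not in $N$. Thus every $\bar\xi\in Z$ has an entry in $A$. $\square_{0.1}$

**3.1 Conclusion.** *Any set of proper σ-ideals containing the singletons can be represented simultaneously as in 0.1(a),(b). In particular, for every $\theta$ there is a c.c.c. extension in which, for each regular uncountable $\kappa\le\theta$, the nonstationary ideal on $\kappa$ is isomorphic to the null ideal restricted to some set of reals.*

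*Proof.* Place the ideals $J_x$ on disjoint sets $\Lambda_x$, and let $\Lambda=\bigcup_x\Lambda_x$. Apply 0.1, with $\lambda=2^{|\Lambda|}$, to
$$J=\{A\subseteq\Lambda:\ A\cap\Lambda_x\in J_x\text{ for all }x\}.$$
For the second statement, recall that in a c.c.c. extension every club of $\kappa$ contains a club from $V$. $\square_{3.1}$

**Proof of 0.3.** For each $\kappa\in\mathcal K$ fix a normal ultrafilter $D_\kappa$ on $\kappa$, and represent the dual ideals as in 3.1. The combined ideal is $(\min\mathcal K)$-complete, so 0.1(c) gives the forcing axiom.

Fix $\kappa\in\mathcal K$, and let $X_\kappa=\{r_\xi:\xi<\kappa\}$ be the corresponding set of reals. It is non-null by 0.1(a). By the c.c.c., any family of fewer than $\kappa$ members of the dual ideal is contained in such a family from $V$. So the null ideal on $X_\kappa$ is $\kappa$-complete.

Now fix $n$. The tuples with a repeated entry form a null set. The other tuples split into $n!$ classes according to the order of their indices. It suffices to prove saturation on each class, and we identify a class with $[\kappa]^n$.

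By Rowbottom's theorem, the sets $[B]^n$ for $B\in D_\kappa$ generate a $\kappa$-complete ultrafilter $U$ on $[\kappa]^n$ in $V$. By 0.1(b), a subset of $[\kappa]^n$ in $W$ corresponds to a null set iff it is disjoint from a member of $U$. We finish with the standard argument.

Let $\dot Z_\alpha$, for $\alpha<\omega_1$, be forced to be pairwise disjoint subsets of $[\kappa]^n$. By the c.c.c., for each $x\in[\kappa]^n$ there is $\beta(x)<\omega_1$ such that $\Vdash x\notin\dot Z_\alpha$ for all $\alpha\ge\beta(x)$. The function $\beta$ is constant on a member of $U$. So all but countably many of the $\dot Z_\alpha$ are forced to correspond to null sets. As the null ideal is a σ-ideal, this gives $\aleph_1$-saturation. $\square_{0.3}$

**3.2 Claim.** *Suppose that in the proof of 0.1 we have $|\Lambda|=\lambda>\kappa$ and $J=[\Lambda]^{<\kappa}$. Then in $W$ every $f\in{}^\omega\omega$ eventually dominates fewer than $\kappa$ of the functions $c_i$, $i\in I_0$. Hence $\mathfrak b\le\kappa$ and $\mathfrak d=\lambda$.*

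*Proof.* By induction on $i$ and the regularity of $\kappa$, every $u_i$ has size $<\kappa$. So $f\in W_u$ for some closed $u$ of size $<\kappa$. By 1.5(2) and the bounding property of measure algebras, $f$ is bounded by some $g\in V[H{\restriction}u]$.

If $i\in I_0\setminus u$, then $c_i$ is Cohen over $V[H{\restriction}u]$, because $T$ is a product. So $g$ does not eventually dominate $c_i$.

It follows that any $\kappa$ of the $c_i$ form an unbounded family, and that fewer than $\lambda$ functions cannot dominate all the $c_i$. $\square_{3.2}$

The next claim is in the spirit of [Ka]. It shows the limit of the method.

**3.3 Claim.** *For every system over an uncountable $\Lambda$, the algebra $P$ forces $\mathrm{add(null)}=\aleph_1$.*

*Proof.* A *slalom* is a function $\varphi$ on $\omega$ with $|\varphi(n)|\le2^n$ for all $n$. It *captures* $x$ if $x(n)\in\varphi(n)$ for all but finitely many $n$. By Bartoszyński's theorem (see [BaJu]), any family of fewer than $\mathrm{add(null)}$ functions from $\omega$ to a countable set is captured by a single slalom. So it suffices to show that each slalom in $W$ captures only countably many of the functions $n\mapsto r_\xi{\restriction}10n$.

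Otherwise there are a name $\dot\varphi$ for a slalom, an integer $n_0$, distinct $\xi_\alpha\in\Lambda$ and nonzero $a_\alpha\in P$, for $\alpha<\omega_1$, such that
$$a_\alpha\Vdash\dot r_{\xi_\alpha}{\restriction}10n\in\dot\varphi(n)\ \text{ for all }n\ge n_0 .$$
Take $S$, $\delta$ and $c$ from 2.4. Let $n\ge n_0$, let $E\subseteq S$ have size $k=4^n$, and let $H$ be any $T$-generic filter.

The sequences $r_{\xi_\alpha}{\restriction}10n$, for $\alpha\in E$, are pairwise distinct except on a set of $r$ of measure at most $k^2\,2^{-10n}$. When they are distinct, at most $2^n$ of the $a_\alpha$, $\alpha\in E$, belong to $K(H,r)$. Integrating over $r$ gives
$$\sum_{\alpha\in E}m_H(a_\alpha)\le2^n+k^3\,2^{-10n}\le2^n+1 .$$
By 2.4, for a suitable $H$ this sum is at least $\delta4^n/(1+n\ln4)^c$. For large $n$ this is a contradiction. $\square_{3.3}$

**Proof of 0.2.** Apply 0.1 with $|\Lambda|=\lambda$ and $J=[\Lambda]^{<\kappa}$. By the c.c.c., the null subsets of $X=\{r_\xi:\xi\in\Lambda\}$ are exactly those of size $<\kappa$.

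So $\mathrm{non(null)}\le\kappa$, and fewer than $\lambda$ null sets cannot cover $X$. Hence
$$\lambda\le\mathrm{cov(null)}\le\mathrm{non(meagre)}\le2^{\aleph_0}=\lambda .$$
By 0.1(c), $\mathfrak p\ge\kappa$. The ZFC inequalities
$$\mathfrak p\le\mathfrak h\le\mathfrak s\le\mathrm{non(null)},\qquad\mathfrak p\le\mathrm{cov(meagre)}\le\mathrm{non(null)},\qquad\mathfrak p\le\mathfrak b,$$
together with 3.2 and 3.3, give the remaining values. $\square_{0.2}$

**3.4 Concluding Remark.** By 3.3, $\mathrm{MA}_{\aleph_1}$ for σ-linked forcing notions fails in all the models of this paper. In particular they do not separate all ten cardinals in Cichoń's diagram with $\mathrm{cov(meagre)}<\mathrm{non(meagre)}$, as asked in [GKMS, Question 3]. We do not know whether full $\mathrm{MA}_{\aleph_1}$ is consistent with $\mathrm{non(null)}<\mathrm{cov(null)}$.
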